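\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Ain{A_\text{in}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Universal Bounds on the Sensitivity of $\Lambda$-type Quantum Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of selected pulse shapes suggest that $\Lambda$-type quantum memory is stable, meaning that noise in the memory parameters is not amplified in the efficiency. We determine analytically when this is true. We first show that every storage protocol is equivalent, at all optical depths, linewidths and detunings simultaneously, to ideal absorb-then-transfer storage of one effective pulse. At fixed atom number, the standard deviation of the efficiency is then at most $1/e$ times that of the logarithm of the linewidth, for any pulses and any noise distribution. For atom-number noise at optical depth $d$, the corresponding slope is at most $(d/2)e^{-d}I_0(d)$. Both constants are optimal. The second is unbounded, so stability can fail, but we prove that it holds at every optical depth and bandwidth for resonant Gaussian signals once the control delay and duration are optimized. We also obtain sharp bounds on Sobol' variances of all orders for arbitrarily shaped control fields. Near a finely resolved optimum, one-at-a-time analysis captures a vanishing fraction of the variance.
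\end{abstract}

\maketitle

\section{Introduction}

Photonic quantum networks need memories to hold one photon while another is prepared or transmitted \cite{Sangouard,Lvovsky}. Ensembles of $\Lambda$-type atoms provide this function through several protocols, including electromagnetically induced transparency (EIT) \cite{Fleischhauer}, Autler-Townes splitting (ATS) \cite{ATS} and absorb-then-transfer (ATT) \cite{Moiseev}. Their peak efficiency is governed by one protocol-independent bound \cite{GorshkovII}.

A working memory must also keep its efficiency when its parameters fluctuate. Shinbrough and Lorenz studied this question numerically for resonant storage with optimized control fields \cite{SL,Gaussian}. They varied the optical depth $d$ and the product $g$ of signal duration and linewidth by a relative amount $\epsilon$. The standard deviation of the efficiency was close to $p\epsilon$, with $p=0.38$, $0.13$ and $0.09$ in the ATT, ATS and EIT regimes, and they called a memory with $p<1$ stable. They also computed Sobol' indices for the three parameters of a Gaussian control field. For arbitrary shapes they found only one-at-a-time (OAT) analysis computationally feasible. This approach is reviewed in Ref.~\cite{Review}, and disorder in EIT storage has since been treated in Ref.~\cite{Yi}. We know of no earlier proof of stability, and of no sharp sensitivity limit that covers all protocols.

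Here we supply both. At fixed atom number, the largest possible $p$ is exactly $1/e$ (Theorem~\ref{thm:gamma}). If the atom number fluctuates, the worst case grows as $\sqrt d$ and exceeds 1 for $d\ge26$ (Theorem~\ref{thm:kappa}). For the optimized resonant protocols of Ref.~\cite{SL}, and for a much larger class, $p<0.98$ at all memory parameters, whether the noise conserves atom number or is uncorrelated (Theorem~\ref{thm:tuned}). Global analysis of arbitrary control shapes reduces to a gradient and a Hessian, with explicit error bounds (Theorem~\ref{thm:sobol}).

Two recent lines of work are close to ours. The Schwarz-Pick lemma limits the response of passive optical devices to a lossy tuning element \cite{Budget}. Applied here it gives a weaker bound than Theorem~\ref{thm:gamma}, as we show below. Bounds on the derivatives and total variance of quantum control landscapes were derived in Ref.~\cite{Calzavara}. Our drift analysis uses the same band-limited structure and resolves the variance into its interaction orders.

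Section~\ref{sec:frame} sets up the model and an exact representation of its solutions. Section~\ref{sec:fluc} treats fluctuations of the memory parameters, and Sec.~\ref{sec:drift} treats drift of the control field.

\section{Dwell-Time Framework for Sensitivity Analysis}\label{sec:frame}

We use the linear Maxwell-Bloch equations \cite{GorshkovII,Review} in the comoving frame, neglecting spin-wave decay during storage:
\begin{align}
\partial_zA&=-\sqrt\kappa\,P,\nonumber\\
\partial_tP&=-\Gamma P+\sqrt\kappa\,A-\tfrac i2\Omega(t)B,\label{MB}\\
\partial_tB&=-\tfrac i2\Omega^*(t)P.\nonumber
\end{align}
Here $0\le z\le1$ and $\Gamma=\gamma-i\Delta$, with coherence decay rate (linewidth) $\gamma>0$ and one-photon detuning $\Delta$. The rate $\kappa=d\gamma$ is proportional to the atom number. The medium is initially unexcited. A \emph{protocol} consists of a signal $\Ain(t)=A(0,t)$ of unit $L^2$ norm and a complex control field with $\|\Omega\|_1=\int|\Omega|\,dt<\infty$. Its efficiency is the storage efficiency $\eta=\int_0^1|B(z,\infty)|^2dz$. Unlabeled norms are $L^2$ norms.

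The order-zero Hankel transform
\begin{equation}
(\mathcal Hv)(x)=\int_0^\infty J_0(2\sqrt{xs})\,v(s)\,ds
\end{equation}
is unitary on $L^2(0,\infty)$ and is its own inverse \cite{Titchmarsh}. Hence $\Pi_\kappa=\mathcal H\,1_{[0,\kappa]}\mathcal H$ is an orthogonal projection, which tends strongly to the identity as $\kappa\to\infty$.

\begin{theorem}\label{thm:rep}
For each control field there is a linear contraction $U_\Omega:L^2(\mathbb R)\to L^2(0,\infty)$, independent of $\kappa$, $\gamma$ and $\Delta$, such that with $f=U_\Omega\Ain$ and $v(s)=e^{-\Gamma s}f(s)$,
\begin{equation}\label{rep}
B(z,\infty)=\sqrt\kappa\,(\mathcal Hv)(\kappa z),\qquad \eta=\|\Pi_\kappa v\|^2.
\end{equation}
Conversely, the functions $f$ produced by protocols are dense in the unit ball of $L^2(0,\infty)$.
\end{theorem}

\begin{proof}
Let $(WP)(z)=\int_0^zP\,dz'$ and $L=\Gamma+\kappa W$. Since $\re\langle P,WP\rangle=\frac12|\int_0^1P\,dz|^2\ge0$, we have $\|e^{-sL}\|\le e^{-\gamma s}$. Eliminating $A=\Ain-\sqrt\kappa\,WP$ turns Eqs.~\eqref{MB} into
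\begin{align}
P(t)&=Ra_t-\tfrac i2\int_{-\infty}^te^{-(t-t')L}\,\Omega(t')B(t')\,dt',\nonumber\\
B(t)&=-\tfrac i2\int_{-\infty}^t\Omega^*(t')P(t')\,dt'.\label{mild}
\end{align}
Here $a_t(s)=\Ain(t-s)$ for $s>0$, and
\begin{equation}
R\psi=\sqrt\kappa\int_0^\infty\psi(s)\,e^{-sL}1\,ds .
\end{equation}
Because $\Omega$ is integrable, iteration converges to the unique bounded solution of Eqs.~\eqref{mild}. From $W^n1=z^n/n!$ we obtain $(e^{-sL}1)(z)=e^{-\Gamma s}J_0(2\sqrt{\kappa zs})$.

Now consider an auxiliary system on $s>0$ that contains no memory parameters:
\begin{align}
(\partial_t+\partial_s)\psi_P&=-\tfrac i2\Omega\psi_B,\qquad \psi_P(0,t)=\Ain(t),\nonumber\\
\partial_t\psi_B&=-\tfrac i2\Omega^*\psi_P.\label{aux}
\end{align}
Its integral form is Eqs.~\eqref{mild} with $Ra_t$ replaced by $a_t$, and with $e^{-tL}$ replaced by the isometric right shift $T_t$. Since $RT_t=e^{-tL}R$, uniqueness gives $P=R\psi_P$ and $B=R\psi_B$. Setting $f=\psi_B(\cdot,\infty)$ proves Eq.~\eqref{rep}.

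Iteration expresses $f$ as
\begin{equation}\label{series}
\sum_{k\ \text{odd}}\left(-\tfrac i2\right)^k\!\!\int\limits_{t_1<\dots<t_k}\!\!\!\Omega^*(t_1)\Omega(t_2)\cdots\Omega^*(t_k)\,T_{\Sigma}\,a_{t_1}\,d^kt,
\end{equation}
with $\Sigma=(t_3-t_2)+\dots+(t_k-t_{k-1})$. The $k$th term has norm at most $\|\Ain\|(\|\Omega\|_1/2)^k/k!$, so $f$ depends continuously on $(\Ain,\Omega)\in L^2\times L^1$. For smooth, compactly supported pulses, Eqs.~\eqref{aux} give
\begin{equation}
\frac d{dt}\left(\|\psi_P\|^2+\|\psi_B\|^2\right)=|\Ain(t)|^2 .
\end{equation}
Thus $\|f\|\le\|\Ain\|$, and this extends to all pulses by continuity.

For the converse, let a nonnegative control pulse of area $\theta$ shrink to the instant $t_0$. In each term of Eq.~\eqref{series}, $T_\Sigma a_{t_1}\to a_{t_0}$ in norm. Dominated convergence gives
\begin{equation}\label{ideal}
f(s)\to-i\sin(\theta/2)\,\Ain(t_0-s),
\end{equation}
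and the right side can be any element of the unit ball.
\end{proof}

Physically, $f(s)$ is the amplitude for the stored excitation to have spent a total time $s$ in the excited state. Equation~\eqref{ideal} shows that every protocol acts like ideal ATT storage of an effective pulse $f$. The Bessel solution for an instantaneous $\pi$ pulse is known \cite{GorshkovII}, as are dwell-time amplitudes in scattering theory \cite{Sokolovski} and the mean excitation time of a transmitted photon \cite{Thompson}. What Theorem~\ref{thm:rep} adds is that a single $f$, with $\|f\|\le1$, describes an arbitrary nonadiabatic protocol at all memory parameters.

The factor $e^{-\gamma s}$ in Eq.~\eqref{rep} makes $\eta$ smooth in $(\kappa,\gamma,\Delta)$, with derivatives that depend continuously on $f$. It also gives $\eta<1$. With the pulses held fixed, define
\begin{equation}
p_\kappa=\kappa\,\partial_\kappa\eta,\qquad p_\gamma=\gamma\,\partial_\gamma\eta,
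\end{equation}
where $\partial_\gamma$ is taken at fixed $\kappa$. Let the signal have duration $\tau$. Suppose that $d$ and $g=\tau\gamma$ fluctuate at fixed $\tau$, each with relative standard deviation $\epsilon$, and with correlation coefficient $r$. Then $\delta\ln\gamma=\delta\ln g$ and $\delta\ln\kappa=\delta\ln d+\delta\ln g$. To first order the standard deviation of the efficiency is $\sigma_\eta=p\epsilon$, where
\begin{equation}\label{pdef}
p^2=p_\kappa^2+(p_\kappa+p_\gamma)^2+2r\,p_\kappa(p_\kappa+p_\gamma).
\end{equation}
Reference~\cite{SL} specifies an uncorrelated distribution ($r=0$) and also a correlation that conserves atom number ($r=-1$, for which $p=|p_\gamma|$). We cover both cases and all those between them.

\section{Fluctuations of the Memory Parameters}\label{sec:fluc}

\subsection{Fixed Atom Number}

Define
\begin{equation}
\Phi(\eta)=\begin{cases}\eta\ln(1/\eta),&\eta\ge e^{-2},\\ 2\sqrt\eta/e,&\eta\le e^{-2}.\end{cases}
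\end{equation}
Its maximum is $\Phi(1/e)=1/e$.

\begin{theorem}\label{thm:gamma}
For every protocol and all $\kappa$, $\gamma$ and $\Delta$,
\begin{equation}\label{grad}
\gamma\sqrt{(\partial_\gamma\eta)^2+(\partial_\Delta\eta)^2}\le\Phi(\eta).
\end{equation}
For any distribution of $\gamma$ at fixed $\kappa$ and $\Delta$,
\begin{equation}\label{sd}
\sigma_\eta\le\sigma_{\ln\gamma}/e .
\end{equation}
The constant $1/e$ is optimal, and Eq.~\eqref{grad} is sharp at every efficiency $e^{-2}\le\eta<1$.
\end{theorem}

\begin{proof}
If $\eta=0$, the efficiency is at a minimum and its gradient vanishes. Otherwise let $w=\Pi_\kappa v/\sqrt\eta$, a unit vector with $\langle w,v\rangle=\sqrt\eta$. Differentiating Eq.~\eqref{rep} gives
\begin{equation}\label{deriv}
\partial_\gamma\eta+i\partial_\Delta\eta=-2\sqrt\eta\,\langle w,sv\rangle .
\end{equation}
The measure $d\nu=|w f|\,ds$ has mass at most 1 by the Cauchy-Schwarz inequality. Also
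\begin{equation}
y\equiv\int e^{-\gamma s}d\nu\ge|\langle w,v\rangle|=\sqrt\eta .
\end{equation}
The function $\ell(x)=x\ln(1/x)$ is concave and vanishes at $x=0$. Assigning the missing mass of $\nu$ to $x=0$ and applying Jensen's inequality, we find
\begin{equation}
\gamma|\langle w,sv\rangle|\le\int\ell(e^{-\gamma s})\,d\nu\le\ell(y).
\end{equation}
On $\sqrt\eta\le y\le1$, the maximum of $\ell$ is $\ell(\sqrt\eta)$ if $\sqrt\eta\ge1/e$, and is $1/e$ otherwise. This proves Eq.~\eqref{grad}.

It follows that $|\eta(\gamma)-\eta(\gamma')|\le|\ln\gamma-\ln\gamma'|/e$. Squaring and averaging over independent draws of $\gamma$ and $\gamma'$ gives Eq.~\eqref{sd}.

For sharpness, use Theorem~\ref{thm:rep} to approach a unit vector $f$ concentrated near $s=s_0$, and let $\kappa\to\infty$. Then
\begin{equation}
\eta\to e^{-2\gamma s_0},\qquad p_\gamma\to-2\gamma s_0e^{-2\gamma s_0}=\eta\ln\eta .
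\end{equation}
With $2\gamma s_0=1$ and weak noise, $\sigma_\eta/\sigma_{\ln\gamma}\to1/e$.
\end{proof}

Above $\eta=e^{-2}$, therefore, no protocol is more sensitive to the linewidth than simple exponential decay of the same efficiency. The extreme case can be approached with Gaussian pulses: a short signal, followed after a time $s_0$ by a shorter $\pi$ pulse. Integrating Eq.~\eqref{grad} gives a guarantee for large changes,
\begin{equation}
\eta(\lambda\gamma)\ge\eta(\gamma)^\lambda\qquad(\lambda\ge1),
\end{equation}
valid as long as the right side is at least $e^{-2}$.

Passivity alone gives less. At fixed $w$, the amplitude $\langle w,v\rangle$ is analytic and bounded by 1 for $\re\Gamma>0$. The Schwarz-Pick argument \cite{Budget} then bounds the left side of Eq.~\eqref{grad} by $\sqrt\eta\,(1-\eta)$. This exceeds $\Phi(\eta)$ for all $0<\eta<1$ and peaks at $0.385$, compared with $1/e=0.368$.

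Theorem~\ref{thm:gamma} turns a measured efficiency into a sensitivity guarantee. For the two optimized shapes of Ref.~\cite{SL}, with $\eta=0.952$ and $0.587$, it gives $|p_\gamma|\le0.047$ and $0.313$. The largest slope reported there, $0.38$, is 3\% above $1/e$. That value comes from sampling at finite noise, and 1000 samples determine a standard deviation to about 2\%. The exact slope cannot exceed $1/e$ when atom number is strictly conserved.

\subsection{Fluctuating Atom Number}

\begin{theorem}\label{thm:kappa}
For every protocol,
\begin{equation}\label{C}
0\le p_\kappa\le C(d)\equiv\tfrac d2\,e^{-d}I_0(d).
\end{equation}
At each $d$ and $\Delta$, the supremum of $p_\kappa$ over protocols equals $C(d)$. It exceeds 1 for $d\ge26$.
\end{theorem}

\begin{proof}
Equation~\eqref{rep} reads $\eta=\int_0^\kappa|\mathcal Hv|^2dx$, so $p_\kappa=\kappa|(\mathcal Hv)(\kappa)|^2\ge0$. The Cauchy-Schwarz inequality and Weber's second exponential integral \cite{Watson} give
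\begin{equation}
p_\kappa\le\kappa\int_0^\infty e^{-2\gamma s}J_0^2(2\sqrt{\kappa s})\,ds=C(d).
\end{equation}
Equality holds for the unit vector $f\propto e^{-\Gamma^*s}J_0(2\sqrt{\kappa s})$, which protocols approach by Theorem~\ref{thm:rep}. Finally, $e^{-d}I_0(d)=\pi^{-1}\int_0^\pi e^{-d(1-\cos\phi)}d\phi$ and $1-\cos\phi\le\phi^2/2$ imply
\begin{equation}
C(d)\ge\sqrt{d/8\pi}\;\operatorname{erf}\big(\pi\sqrt{d/2}\big),
\end{equation}
which exceeds 1 for $d\ge26$.
\end{proof}

The constant $C(d)$ is the corner value of the kernel that determines the optimal efficiency in Ref.~\cite{GorshkovII}. It behaves as $\sqrt{d/8\pi}$ at large $d$, and $C(50)\approx1.41$. The sensitive protocols are those that leave much of the spin wave at the exit face, since $p_\kappa=|B(1,\infty)|^2$.

The two theorems combine for arbitrary joint noise. Along a straight segment in $(\ln\kappa,\ln\gamma)$, $d$ stays between its endpoint values. Integrating the two slope bounds along such segments and averaging over independent draws gives
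\begin{equation}
\sigma_\eta\le\sigma_{\ln\gamma}/e+C_\text{max}\,\sigma_{\ln\kappa},
\end{equation}
where $C_\text{max}$ is the supremum of $C$ over an interval containing all sampled values of $d$.

\subsection{Optimized Control Fields}

By Theorem~\ref{thm:kappa}, stability does not follow from the equations of motion alone. We now show that it follows from optimization. Call a control field \emph{tuned} if $(\lambda,\delta)=(1,0)$ is a local maximum of the efficiency within the family
\begin{equation}
\Omega_{\lambda,\delta}(t)=\lambda^{-1}\,\Omega\big((t-\delta)/\lambda\big).
\end{equation}
A Gaussian control field with locally optimal delay and duration is tuned, whatever its area. So is a local optimum over all shapes.

\begin{theorem}\label{thm:tuned}
Let $\Delta=0$, let the signal be
\begin{equation}
h_0(t)=(\pi\tau^2)^{-1/4}e^{-t^2/2\tau^2},
\end{equation}
and let the control field be tuned. Then for all $d$ and $g$:

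(a) $p_\kappa\le\sqrt{\eta(1-\eta)(3-\eta)}<0.8$.

(b) $p\le\sqrt{24/25}<0.98$ for every $-1\le r\le0$.

(c) If $\eta$ is also stationary in the signal duration, then $p\le\Phi(\eta)\le1/e$ for every $r$.
\end{theorem}

\begin{proof}
We may assume $\eta>0$. Write $p_\tau=\tau\partial_\tau\eta$ and $M=\Pi_\kappa e^{-\gamma s}U_\Omega$, so that $\eta=\|Mh_0\|^2$. We derive three constraints.

\emph{Duration.} Rescaling time in Eqs.~\eqref{MB} shows that
\begin{equation}
\eta(\kappa,\gamma,\tau;\Omega_{\lambda,0})=\eta(\lambda\kappa,\lambda\gamma,\tau/\lambda;\Omega).
\end{equation}
The derivative at $\lambda=1$ vanishes for a tuned field, so
\begin{equation}\label{sum}
p_\kappa+p_\gamma=p_\tau .
\end{equation}

\emph{Delay.} Delaying the control field is equivalent to advancing the signal, so $\eta(\delta)=\|Mh_0(\cdot+\delta)\|^2$. The Gaussian obeys $\tau^2h_0''=\tau\partial_\tau h_0-h_0/2$. At $\delta=0$ this gives
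\begin{equation}
\tau^2\partial_\delta^2\eta=2\tau^2\|Mh_0'\|^2+p_\tau-\eta .
\end{equation}
The left side is nonpositive at a maximum, so
\begin{equation}\label{heat}
p_\tau\le\eta .
\end{equation}

\emph{Loss.} We have $\tau\partial_\tau h_0=h_2/\sqrt2$, where $h_2=(2t^2/\tau^2-1)h_0/\sqrt2$ is a unit vector orthogonal to $h_0$. Take $w$ as in Theorem~\ref{thm:gamma} and put $\tilde A=U_\Omega^\dagger e^{-\gamma s}w$. Since $\Pi_\kappa w=w$,
\begin{equation}
\langle\tilde A,h_0\rangle=\sqrt\eta,\qquad p_\tau=\sqrt{2\eta}\,\re\langle\tilde A,h_2\rangle .
\end{equation}
Bessel's inequality and $\|U_\Omega\|\le1$ then give
\begin{equation}\label{bessel}
\|e^{-\gamma s}w\|^2\ge\|\tilde A\|^2\ge\eta+\frac{p_\tau^2}{2\eta}.
\end{equation}
Next insert $2xe^{-x}\le1-e^{-2x}$, valid for $x\ge0$, into Eq.~\eqref{deriv}:
\begin{align}
p_\gamma^2&\le\eta\left[\int(1-e^{-2\gamma s})|wf|\,ds\right]^2\nonumber\\
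&\le\eta\left(1-\|e^{-\gamma s}w\|^2\right)\left(\|f\|^2-\|v\|^2\right).
\end{align}
The last factor is at most $1-\eta$. With Eq.~\eqref{bessel} we obtain
\begin{equation}\label{ellipse}
\frac{p_\gamma^2}{1-\eta}+\frac{p_\tau^2}2\le\eta(1-\eta).
\end{equation}

For (a), apply the Cauchy-Schwarz inequality to $p_\kappa=p_\tau-p_\gamma$ and use Eq.~\eqref{ellipse}. This gives $p_\kappa^2\le(3-\eta)\eta(1-\eta)$. The maximum of the right side, at $\eta=(4-\sqrt7)/3$, is less than $0.632$.

For (b), note that $p^2$ is affine in $r$ and is at most $e^{-2}$ at $r=-1$. It suffices to treat $r=0$, where $p^2=p_\kappa^2+p_\tau^2$ by Eq.~\eqref{sum}. If $p_\tau<0$, then $p_\kappa\ge0$ gives
\begin{equation}
p\le p_\kappa+|p_\tau|=-p_\gamma\le1/e .
\end{equation}
If $p_\tau\ge0$, set $\alpha=(1-\eta)/(2+\eta)$, so that $1+1/\alpha=3/(1-\eta)$. Using $2|p_\tau p_\gamma|\le\alpha p_\tau^2+p_\gamma^2/\alpha$, then Eq.~\eqref{ellipse}, and then Eq.~\eqref{heat}, we find
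\begin{align}
p^2&\le(2+\alpha)p_\tau^2+\frac{3p_\gamma^2}{1-\eta}\nonumber\\
&\le(\tfrac12+\alpha)p_\tau^2+3\eta(1-\eta)\nonumber\\
&\le\left(3\eta-\tfrac52\eta^2\right)+\frac{\eta^2(1-\eta)}{2+\eta}.
\end{align}
The bracket is at most $0.9$. The last term is at most $\frac14\cdot\frac15$ for $\eta\le\frac12$, and at most $\frac4{27}\cdot\frac25$ for $\eta\ge\frac12$. Both are below $0.06$, so $p^2\le0.96$.

For (c), $p_\tau=0$ gives $p=|p_\kappa|=|p_\gamma|$, and Theorem~\ref{thm:gamma} applies.
\end{proof}

Part (b) proves the stability observed in Ref.~\cite{SL}, without restriction on optical depth, bandwidth or control shape. By Eq.~\eqref{sum}, it makes no difference whether $g$ fluctuates through $\gamma$ or through $\tau$. The atom-number bound also extends beyond Gaussian signals. For a real signal with finite $D=\|(t\partial_t+\frac12)\Ain\|$, replace $h_2$ by the normalized derivative $\tau\partial_\tau\Ain/D$. The same steps give
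\begin{equation}
p_\kappa^2\le\eta(1-\eta)(4D^2+1-\eta),
\end{equation}
which again has no explicit dependence on $d$.

\section{Drift of Arbitrarily Shaped Control Fields}\label{sec:drift}

We now fix the memory parameters and the signal, and write
\begin{equation}
\Omega=\Omega_0+\sum_{i=1}^Nx_i\phi_i(t).
\end{equation}
The $\phi_i$ are arbitrary integrable functions, such as the spline basis functions of Ref.~\cite{SL}. The real errors $x_i$ are independent, with mean zero, variance $\sigma_i^2$ and range $|x_i|\le\epsilon_i$. Define
\begin{gather}
\theta_i=\|\phi_i\|_1,\qquad \rho_i=\sigma_i^2\theta_i^2,\nonumber\\
\rho=\sum_i\rho_i,\qquad \mu=\max_i\epsilon_i\theta_i .
\end{gather}
Let $D_i=\partial_i\eta(0)$ and $H_{ij}=\partial_i\partial_j\eta(0)$, where $\partial_i=\partial/\partial x_i$.

\subsection{One-at-a-time Analysis}

\begin{lemma}\label{lem:bern}
For all real $x$, all $k\ge1$ and any indices, repeated or not,
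\begin{equation}\label{bern}
|\partial_{i_1}\cdots\partial_{i_k}\eta(x)|\le\tfrac12\,\theta_{i_1}\cdots\theta_{i_k}.
\end{equation}
\end{lemma}

\begin{proof}
In Eq.~\eqref{series}, replace $\Omega^*$ by $\Omega_0^*+\sum_ix_i\phi_i^*$. This extends $f(x)$ to an entire function of $x\in\mathbb C^N$. Then $\eta(x)=\langle v(x^*),\Pi_\kappa v(x)\rangle$ is entire, with
\begin{equation}
|\eta(x)|\le\exp\Big(\|\Omega_0\|_1+\sum_i\theta_i|x_i|\Big).
\end{equation}
By Cauchy's estimate, each derivative obeys the same bound up to a constant factor. Bernstein's inequality \cite{Boas} states that an entire function $F$ of exponential type at most $\theta$, bounded on the real axis, satisfies $\sup|F'|\le\theta\sup|F|$ there. Since $|\eta-\frac12|\le\frac12$ for real $x$, applying it $k$ times proves the claim.
\end{proof}

Let $V_i^\text{OAT}$ be the variance of $\eta$ when only $x_i$ varies. A function with slope at most $c$ has variance at most $c^2\sigma_i^2$, so $V_i^\text{OAT}\le\rho_i/4$. If $D_i=0$, the lemma bounds the slope by $\theta_i\mu/2$, and
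\begin{equation}\label{oat}
V_i^\text{OAT}\le\rho_i\mu^2/4 .
\end{equation}

\subsection{Sobol' Analysis}

Let $E_i$ denote the average over $x_i$. For a nonempty index set $u$, the Sobol' variance $V_u$ is the mean square of $\prod_{i\in u}(1-E_i)\prod_{j\notin u}E_j\,\eta$. These variances sum to $V_\text{tot}$, and the sensitivity indices are $S_u=V_u/V_\text{tot}$ \cite{Sobol}.

\begin{theorem}\label{thm:sobol}
For every protocol and all memory parameters,
\begin{equation}\label{allorder}
V_u\le\frac14\prod_{i\in u}\rho_i,\qquad\sum_{|u|=k}V_u\le\frac{\rho^k}{4\,k!}.
\end{equation}
The constant in the first inequality is optimal for every $u$. Moreover, let $b_i$ be the standard deviation of $D_ix_i+\frac12H_{ii}x_i^2$. Then, for $i\ne j$,
\begin{align}
\big|\sqrt{V_i}-b_i\big|&\le\sqrt{\rho_i}\,(\mu^2+\rho)/4,\label{first}\\
\big|\sqrt{V_{ij}}-\sigma_i\sigma_j|H_{ij}|\big|&\le\sqrt{\rho_i\rho_j}\,(\mu+\rho/4).\label{second}
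\end{align}
If $D_i=0$, then also $V_i\le\rho_i(\mu/2+\rho/4)^2$.
\end{theorem}

\begin{proof}
We use a standard link between mixed derivatives and interaction variances \cite{LiuOwen,Roustant}. Let $F$ depend on the variables in $u$, with $|\prod_{i\in u}\partial_iF|\le c$ on the box $|x_i|\le\epsilon_i$. Put $F_u=\prod_{i\in u}(1-E_i)F$. Draw an independent copy $x'$, and take the difference between $x_i$ and $x_i'$ in each variable of $u$.

This iterated difference is the same for $F$ and $F_u$. For $F_u$ it is a sum of $2^{|u|}$ orthogonal terms, each of mean square $E[F_u^2]$. For $F$ it is bounded by $c\prod|x_i-x_i'|$. Since $E[(x_i-x_i')^2]=2\sigma_i^2$,
\begin{equation}\label{tensor}
E[F_u^2]\le c^2\prod_{i\in u}\sigma_i^2 .
\end{equation}
Taking $F=\prod_{j\notin u}E_j\,\eta$ and using Lemma~\ref{lem:bern} proves Eq.~\eqref{allorder}.

For the remaining bounds, note that averaging a function over a zero-mean $x_k$, instead of setting $x_k=0$, changes it by at most $\sigma_k^2/2$ times the supremum of its second derivative. Apply this to each $k\notin u$ in turn. By Lemma~\ref{lem:bern}, the total change is at most $\theta_i\rho/4$ for $\partial_i\eta$, and at most $\theta_i\theta_j\rho/4$ for $\partial_i\partial_j\eta$.

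With the other variables set to zero, Taylor's theorem and the lemma give
\begin{align}
|\partial_i\eta-D_i-H_{ii}x_i|&\le\theta_i\mu^2/4,\nonumber\\
|\partial_i\partial_j\eta-H_{ij}|&\le\theta_i\theta_j\mu .
\end{align}
Now apply Eq.~\eqref{tensor} to the averaged efficiency minus $D_ix_i+\frac12H_{ii}x_i^2$, or minus $H_{ij}x_ix_j$. The triangle inequality yields Eqs.~\eqref{first} and \eqref{second}. If $D_i=0$, the averaged efficiency has slope at most $\theta_i(\mu/2+\rho/4)$, which gives the last claim.

For sharpness, let $\Omega_0$ and all $\phi_i$ be short nonnegative pulses arriving after the signal, and let $\gamma\to0$ and $\kappa\to\infty$. By Eq.~\eqref{ideal},
\begin{equation}
\eta\to\tfrac12-\tfrac12\cos\Big(\theta_0+\sum_i\theta_ix_i\Big),
\end{equation}
where $\theta_0$ is the area of $\Omega_0$. Choose $\theta_0=\pi$ for even $|u|$ and $\theta_0=\pi/2$ for odd $|u|$. Then $V_u/\prod_{i\in u}\rho_i\to1/4$ in the weak-noise limit.
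\end{proof}

Theorem~\ref{thm:sobol} removes the need to sample an $N$-dimensional space when $\rho$ and $\mu$ are small. All orders above the second contribute at most $\rho^3e^\rho/24$ in total, and the first two orders follow from $D_i$ and $H_{ij}$.

These coefficients require only $N+2$ integrations of the linear equations, by the adjoint method familiar from memory optimization \cite{GorshkovIV}. Let $X=(P,B)$ be the nominal solution and $X_i=(P_i,B_i)=\partial_iX$. Each $X_i$ solves Eqs.~\eqref{MB} with no input signal and with source $Y_iX$, where $Y_i(P,B)=-\frac i2(\phi_iB,\phi_i^*P)$. Let $\tilde X$ solve the adjoint equations backward from $(0,B(\cdot,\infty))$. Then $D_i=2\re\langle B,B_i\rangle$ and
\begin{align}
H_{ij}={}&2\re\langle B_i,B_j\rangle\nonumber\\
&+2\re\int\langle\tilde X,Y_iX_j+Y_jX_i\rangle\,dt,
\end{align}
with $B$ and $B_i$ evaluated at the final time.

The theorem also shows what OAT analysis omits. Divide $\Omega_0$ into $N$ consecutive segments of equal area $\theta/N$, where $\theta=\|\Omega_0\|_1$. Let $\phi_i$ be the $i$th segment. Let the relative errors $x_i$ share one fixed distribution, of variance $\sigma^2>0$ and range $\epsilon$.

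\begin{corollary}
Suppose that $\eta$ is stationary under all perturbations $\Omega_0\to[1+y(t)]\Omega_0$ with $y$ real and bounded, and that its second variation is not identically zero. As $N\to\infty$, $V_\text{tot}$ is of exact order $N^{-2}$, and
\begin{equation}
\frac{\sum_iV_i^\text{OAT}}{V_\text{tot}}=O(1/N),\qquad\sum_{i<j}S_{ij}=1-O(1/N).
\end{equation}
\end{corollary}

\begin{proof}
Here $\rho=\sigma^2\theta^2/N$, $\mu=\epsilon\theta/N$ and $D_i=0$. By Eq.~\eqref{oat} and Theorem~\ref{thm:sobol}, the OAT variances, the first-order variances and the variances of order three and higher each sum to $O(N^{-3})$. The second-order variances sum to $O(N^{-2})$, and it remains to bound this sum from below.

The second variation $Q$ is bilinear, and Lemma~\ref{lem:bern} gives $|Q(y,y')|\le\frac12\|y\Omega_0\|_1\|y'\Omega_0\|_1$. Choose $y$ with $|y|\le1$ and $Q(y,y)=q\ne0$. Let $y_i$ be its area-weighted average over segment $i$. The resulting step functions converge to $y$ in $L^1(|\Omega_0|dt)$, so $\sum_{i,j}H_{ij}y_iy_j\to q$.

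The diagonal terms contribute at most $\theta^2/2N$. Hence $\sum_{i<j}|H_{ij}|\ge|q|/4$ for large $N$, and the Cauchy-Schwarz inequality gives $\sum_{i<j}H_{ij}^2\ge q^2/8N^2$. By Eq.~\eqref{second},
\begin{equation}
\Big(\sum_{i<j}V_{ij}\Big)^{1/2}\ge\frac{\sigma^2|q|}{\sqrt8\,N}-\frac{\rho(\mu+\rho/4)}{\sqrt2}.
\end{equation}
The last term is $O(N^{-2})$, which completes the proof.
\end{proof}

The reason is simple. At an optimum the linear response vanishes, and of the $N^2$ entries of the Hessian, OAT analysis sees only the $N$ on the diagonal. The corollary concerns independent errors. A common drift of the overall amplitude is the case $N=1$, and it does not average out.

\section{Conclusion}

We have reduced the dependence of $\Lambda$-type storage on all of its memory parameters to a single dwell-time amplitude, and used it to determine when the memory is stable. At fixed atom number it always is, with optimal constant $1/e$. With fluctuating atom number the exact worst-case slope is $(d/2)e^{-d}I_0(d)$, which is unbounded. For resonant Gaussian signals, optimizing the control delay and duration restores stability at every optical depth and bandwidth. For arbitrarily shaped control fields, we have bounded every Sobol' variance and shown that pairwise interactions dominate near a finely resolved optimum.

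In practice, a measured efficiency is enough to bound the response to linewidth and detuning noise through Eq.~\eqref{grad}. For a tuned memory, it also bounds the response to atom-number noise.

Several questions remain open. Theorem~\ref{thm:tuned} concerns the weak-noise slope, and we have not shown that its constants $0.8$ and $0.98$ are optimal. Our results apply to the storage efficiency of a homogeneously broadened, linear medium. The best constants for storage followed by retrieval, and for inhomogeneous broadening, are still to be found.

\end{document}
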